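\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\add}{add}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}
\title{Left QF-1 algebras need not be right QF-1}
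\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16L60, 16G10; Secondary 16E35, 16D70}
\keywords{faithfully balanced module, QF-1 algebra, replicated algebra, piecewise hereditary algebra, weighted projective line}

\begin{abstract}
Thrall's problem asks for a characterization of the QF-1 algebras, those whose faithful modules all have the double centralizer property. Over any field we give an algebra of dimension $90$ for which every faithful left module has this property, as does every countably generated faithful right module, but some faithful right module does not. The example belongs to a family attached to weighted projective lines, in which the asymmetry is governed by the representation type of the line. We also show that an algebra over an algebraically closed field has a QF-1 replicated algebra if and only if it is piecewise hereditary.
\end{abstract}
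\maketitle

\section{Introduction}
Algebras in this paper are finite-dimensional over a field $K$, and $D=\Hom_K(-,K)$. Modules are left modules, possibly of infinite dimension. An $A$-module $M$ is \emph{balanced} if every additive endomorphism of $M$ which commutes with $\End_A(M)$ is multiplication by an element of $A$.

Crawley-Boevey, Ma, Rognerud and Sauter \cite{CMRS} classified the finite-dimensional faithful balanced modules for Nakayama algebras. Behind such questions lies a problem of Thrall \cite{Th} from 1948. He called an algebra QF-1 if all its faithful modules are balanced, and asked for an internal characterization. The definition has two readings in the literature. Some authors consider finitely generated modules \cites{}\cite{Ri,CM}, while others allow all modules \cite{CF}. We call $A$ \emph{finitely QF-1} if its finite-dimensional faithful modules are balanced; by duality this does not depend on the side. We call $A$ \emph{left QF-1} if all faithful left modules are balanced, and define \emph{right QF-1} similarly.

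Self-injective algebras have all three properties, and a local algebra with any one of them is self-injective \cite{CF,Ri}. Thrall's problem has also been solved for algebras with radical square zero \cite{Ri} and for Nakayama algebras \cite{RT}. The main general result concerns \emph{QF-3} algebras, those with a faithful projective-injective module $W$. Morita \cite{Mo} showed that such an algebra is finitely QF-1 if and only if $W$ is balanced and each finite-dimensional indecomposable module is generated or cogenerated by $W$; see also \cite[\S5]{CMRS}. Our main result is that the three properties are different, even for QF-3 algebras.

\begin{thm}\label{t:main}
Over any field there is a QF-3 algebra $A$ of dimension $90$ such that
\begin{itemize}
\item[(i)] every faithful left $A$-module is balanced;
\item[(ii)] every countably generated faithful right $A$-module is balanced; and
\item[(iii)] some faithful right $A$-module is not balanced.
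\end{itemize}
\end{thm}

Thus Morita's criterion does not extend to arbitrary modules, and no condition which is invariant under $A\mapsto A^{op}$ characterizes the left QF-1 algebras. We know of no earlier finite-dimensional algebra which separates any two of the three properties.

The example is explicit. For an algebra $B$ and $m\ge1$, the \emph{replicated algebra} $B^{(m)}$ consists of the $(m+1)\times(m+1)$ matrices with entries in $B$ on the diagonal, in $DB$ just above it, and zero elsewhere, where the product of two elements of $DB$ is zero. We take $A=B^{(1)}$, where $B^{op}$ is the $30$-dimensional squid algebra
\begin{equation}\label{e:squid}
\vcenter{\xymatrix@R=0.35cm{
& & \bullet\ar[r] & \bullet \\
\bullet\ar@<0.5ex>[r]^{u}\ar@<-0.5ex>[r]_{v} & \bullet\ar[ur]^{a_1}\ar[r]^(0.65){a_2}\ar[dr]_{a_3} & \bullet\ar[r] & \bullet \\
& & \bullet\ar[r] & \bullet\ar[r] & \bullet}}
\qquad a_1u=a_2v=a_3(u-v)=0 .
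\end{equation}
This is the endomorphism algebra of a tilting sheaf on a weighted projective line with weights $(3,3,4)$. Recall that a weighted projective line with weights $p_1,\dots,p_t$ is \emph{wild} if $\sum_i(1-1/p_i)>2$. In section~\ref{s:dup} we prove the following, along with Theorem~\ref{t:main}.

\begin{thm}\label{t:tilt}
Let $K$ be algebraically closed, let $T$ be a coherent tilting sheaf on a weighted projective line $\X$, and let $B=\End(T)^{op}$. Then $B^{(1)}$ is left QF-1, and its countably generated faithful right modules are balanced. It fails to be right QF-1 if and only if $\X$ is wild and $T$ is not a vector bundle.
\end{thm}

The unbalanced module comes from the next result, proved in sections~\ref{s:dvr} and~\ref{s:large} over any field. No sheaf of countable rank has the stated property, by Lemma~\ref{l:countable}.

\begin{thm}\label{t:sheaf}
Let $\X$ be wild, let $E$ be a non-zero vector bundle, and let $R$ be a sheaf of finite length whose support contains a weighted point. Then there is a quasi-coherent sheaf $X$ with a non-zero $\End(X)$-linear map $\Ext^1(E,X)\to\Hom(R,X)$.
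\end{thm}

Hereditary categories are unavoidable in constructions of this kind. Chan, Iyama and Marczinzik \cite[\S4]{CIM} showed that $B^{(m)}$ is finitely QF-1 when $B$ is hereditary and $m\ge2$. In section~\ref{s:repl} we find all algebras with a QF-1 replicated algebra. The proof combines our criterion for balancedness with theorems of Happel \cite{H01}, Skowro\'nski \cite{Sk}, and Happel and Zacharia \cite{HZ}.

\begin{thm}\label{t:pwh}
For a connected algebra $B$ over an algebraically closed field, the following are equivalent:
\begin{itemize}
\item[(i)] $B$ is piecewise hereditary, that is, derived equivalent to a hereditary abelian category;
\item[(ii)] $B^{(m)}$ is left and right QF-1 for all large $m$;
\item[(iii)] $B^{(m)}$ is finitely QF-1 for some $m\ge1$.
\end{itemize}
\end{thm}

We do not obtain an internal characterization of the finitely QF-1 algebras in general, and that form of Thrall's problem remains open. By Theorem~\ref{t:pwh}, a solution would also characterize the piecewise hereditary algebras.

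\section{Balanced modules for QF-3 algebras}
In this section $A$ is an algebra with a finite-dimensional faithful projective-injective module $W$. For a module $M$ we define
\[
F(M)=M\Big/\sum_{f\colon W\to M}\operatorname{im}f,\qquad G(M)=\bigcap_{g\colon M\to W}\ker g .
\]
These are additive functors which vanish on $W$. The next lemma is Morita's argument \cite{Mo}, in a form which applies to all modules.

\begin{lem}\label{l:morita}
Suppose that $W$ is balanced. A faithful module $M$ is balanced if and only if there is no non-zero $\End_A(M)$-linear map $F(M)\to G(M)$.
\end{lem}

\begin{proof}
We may assume that $W$ is basic. Each indecomposable summand of $W$ is a left ideal $Ae$ with simple socle. This socle does not annihilate $M$, so $Ae$ embeds in $M$. The socles of the different summands are non-isomorphic, so $W$ embeds in $M$. Being injective, it is a direct summand.

Let $\theta\colon M\to M$ commute with $\End_A(M)$. It restricts to a map on $W$ commuting with $\End_A(W)$, so it agrees on $W$ with some $a\in A$. The map $\theta-a$ vanishes on $W$ and commutes with $\End_A(M)$. Hence it kills the image of every map $W\to M$, and its image is killed by every map $M\to W$. It is therefore induced by an $\End_A(M)$-linear map $F(M)\to G(M)$. If all such maps are zero, then $\theta=a$.

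Conversely, a non-zero $\End_A(M)$-linear map $F(M)\to G(M)$ gives a non-zero $\theta$ which vanishes on $W$. Since $W$ is faithful, $\theta$ does not come from $A$.
\end{proof}

\begin{cor}[Morita]\label{c:morita}
If $A$ is finitely QF-1, then every finite-dimensional module $N$ is of the form $N'\oplus N''$ with $F(N')=0$ and $G(N'')=0$.
\end{cor}

\begin{proof}
Suppose that $N$ is indecomposable with $F(N)$ and $G(N)$ non-zero. The unique simple $\End_A(N)$-module is a quotient of $F(N)$ and a submodule of $G(N)$. By the lemma, $W\oplus N$ is not balanced.
\end{proof}

\section{Replicated algebras}\label{s:repl}
Let $B$ be an algebra. We grade its trivial extension $\Lambda=B\oplus DB$ with $DB$ in degree $-1$. Graded $\Lambda$-modules $M=\bigoplus_jM_j$ are the same as modules for the repetitive algebra $\widehat B$, and $B^{(m)}$-modules are the graded modules concentrated in degrees $0,\dots,m$. Note that $(B^{(m)})^{op}\cong(B^{op})^{(m)}$.

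Let $B_j$ be the module $B$ placed in degree $j$, and let $P_j$ be the free module with a generator in degree $j$. We have $\Hom(P_j,M)\cong M_j$ and $\Hom(M,P_j)\cong DM_{j-1}$. Thus $W=P_1\oplus\dots\oplus P_m$ is a projective-injective $B^{(m)}$-module. It is faithful, since the regular module is $B_0\oplus W$ and $B_0$ is cogenerated by $P_1$. We put
\[
H_j(M)=\{x\in M_j : DB\cdot x=0\}\,/\,DB\cdot M_{j+1}.
\]
For a $B^{(m)}$-module $M$, the two formulas for $\Hom$ give
\begin{equation}\label{e:FG}
F(M)=H_0(M),\qquad G(M)=H_m(M).
\end{equation}

\begin{lem}\label{l:W}
If $m\ge2$ or $\Hom_B(DB,B)=0$, then $W$ is balanced.
\end{lem}

\begin{proof}
Embed $B_0$ in a finite direct sum $I$ of copies of $P_1$. Since $W$ is injective, by \cite[Lemma 2.4]{CMRS} it suffices to show that $W$ cogenerates $I/B_0$, that is, $H_m(I/B_0)=0$. For $m\ge2$ we have $I_m=0$. For $m=1$, the action identifies $I_1$ with $\Hom_B(DB,I_0)$, and so $H_1(I/B_0)$ with $\Hom_B(DB,B)$.
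\end{proof}

The algebra $\Lambda$ is self-injective. Let $\mcS$ be the stable category of all graded $\Lambda$-modules.

\begin{lem}\label{l:homology}
There is a natural isomorphism $\sHom(B_j,M)\cong H_j(M)$.
\end{lem}

\begin{proof}
Maps $B_j\to M$ correspond to elements $x\in M_j$ with $DB\cdot x=0$. Choose a surjection $Q\to M$ with $Q$ free. The elements of $Q_j$ killed by $DB$ are those in $DB\cdot Q_{j+1}$. Hence the map given by $x$ factors through $Q$ if and only if $x\in DB\cdot M_{j+1}$.
\end{proof}

Now let $\mcH$ be $\modu H$ for a hereditary algebra $H$, or $\coh\X$ for a weighted projective line $\X$. Let $\vec\mcH$ be $\Mod H$ or $\Qcoh\X$ respectively. The category $\vec\mcH$ is hereditary, so each object of $\mcD(\vec\mcH)$ has the form $\bigoplus_nX_n[n]$ with $X_n\in\vec\mcH$, and for $X,Y\in\vec\mcH$ we have
\begin{equation}\label{e:hered}
\Hom(Y[a],X[n])=0\quad\text{unless } n\in\{a,a+1\};
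\end{equation}
see \cite[\S2]{AK} for the case of sheaves. The category $\mcD(\vec\mcH)$ is compactly generated. Its compact objects form $\mcD^b(\mcH)$, which has a Serre functor $\Se$.

Suppose that $B=\End(T)^{op}$ for a tilting complex $T\in\mcD^b(\mcH)$. Then $B$ has finite global dimension. By Happel's theorem \cite[II.4]{H88}, $\mcD^b(\modu B)$ is equivalent to the subcategory of $\mcS$ given by the finite-dimensional modules, with $B$ corresponding to $B_0$. These modules are compact and generate $\mcS$. Thus $B_0\in\mcS$ and $T\in\mcD(\vec\mcH)$ are compact generators with the same endomorphism algebra, and with no maps to their non-trivial shifts. By Keller's theorem \cite[\S4.3, \S9.1]{Ke}, both categories are equivalent to $\mcD(\Mod B)$. We obtain a triangle equivalence
\[
\Phi\colon\mcS\to\mcD(\vec\mcH),\qquad\Phi(B_0)=T.
\]
Let $\nu$ be the functor which raises degrees by one. It is the Nakayama functor for graded $\Lambda$-modules, so the Serre functor on the finite-dimensional part of $\mcS$ is $\nu[-1]$. Equivalences commute with Serre functors, so
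\begin{equation}\label{e:nu}
\Phi(\nu^jN)\cong\Se^j\Phi(N)[j]
\end{equation}
for finite-dimensional $N$. In particular $\Phi(B_m)$ is isomorphic to $T_m:=\Se^mT[m]$.

We say that $C\in\mcD(\vec\mcH)$ is \emph{linked} if there is a non-zero $\End(C)$-linear map $\Hom(T,C)\to\Hom(T_m,C)$.

\begin{pro}\label{p:linked}
Suppose that $m\ge2$ or $\Hom_B(DB,B)=0$.
\begin{itemize}
\item[(i)] A faithful $B^{(m)}$-module $M$ is balanced if and only if $\Phi(M)$ is not linked.
\item[(ii)] If $C=C'\oplus C''$ with $\Hom(T,C')=0$ and $\Hom(T_m,C'')=0$, then $C$ is not linked.
\item[(iii)] If the indecomposable summands of $T$ lie in $\bigcup_{n\le0}\mcH[n]$, and those of $T_m$ lie in $\bigcup_{n\ge2}\mcH[n]$, then $B^{(m)}$ is left QF-1.
\end{itemize}
\end{pro}

\begin{proof}
(i) By \eqref{e:FG} and Lemma~\ref{l:homology}, there are natural isomorphisms $F(M)\cong\Hom(T,\Phi M)$ and $G(M)\cong\Hom(T_m,\Phi M)$. The map $\End(M)\to\End(\Phi M)$ is onto. Now use Lemmas~\ref{l:morita} and~\ref{l:W}.

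(ii) The projection onto $C'$ acts as $0$ on $\Hom(T,C)$ and as $1$ on $\Hom(T_m,C)$.

(iii) Given $C=\bigoplus_nX_n[n]$, let $C'$ be the sum of the terms with $n\ge2$ and $C''$ the sum of the others. Since $T$ and $T_m$ are compact, \eqref{e:hered} shows that (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pwh}]
(i) implies (ii). By Happel's classification \cite{H01}, we have $B=\End(T)^{op}$ for a tilting complex $T$ over a category $\mcH$ as above. Shift $T$ so that its summands lie in $\bigcup_{n\le0}\mcH[n]$. The functor $\Se$ sends an indecomposable object of $\mcH[n]$ into $\mcH[n]$ or $\mcH[n+1]$, so Proposition~\ref{p:linked}(iii) applies for all large $m$. The same holds for $B^{op}$, which is also piecewise hereditary.

(ii) implies (iii) is trivial.

(iii) implies (i). Let $M$ be a finite-dimensional graded $\Lambda$-module, and let $N$ be its subquotient in degrees $0,\dots,m$. By Corollary~\ref{c:morita}, $N=N'\oplus N''$ with $H_0(N')=0$ and $H_m(N'')=0$. Consider the graded subspaces
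\[
M'=N'\oplus\bigoplus_{j>m}M_j,\qquad M''=N''\oplus\bigoplus_{j<0}M_j.
\]
Clearly $M''$ is a submodule. So is $M'$, because $DB\cdot M_{m+1}\subseteq H_m(N)\subseteq N'_m$ and $DB\cdot N'_0=DB\cdot DB\cdot N'_1=0$. Thus $M=M'\oplus M''$. After shifting degrees, it follows that any two degrees in which an indecomposable module is non-zero differ by at most $m+1$.

Hence $\widehat B$ is locally support-finite: for each vertex, the finite-dimensional indecomposable modules which are non-zero there involve only finitely many vertices in total. By Skowro\'nski \cite{Sk}, this means that $B$ has finite strong global dimension, that is, the minimal indecomposable perfect complexes have bounded length. By Happel and Zacharia \cite[Theorem 3.2]{HZ}, $B$ is then piecewise hereditary.
\end{proof}

\begin{rem}
In the arXiv version of \cite{CM}, Theorem C states that a higher Auslander algebra $A$ of global dimension $g$ is finitely QF-1 if and only if two conditions hold. The first is that the stable module $\underline A$ has injective dimension less than $g$. The second is that $fAe=0$ whenever $e,f$ are primitive idempotents with $Ae$ and $fA$ not injective. Theorem~\ref{t:pwh} shows that these conditions are not sufficient.

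Indeed, let $B$ be the fourth tensor power of the path algebra of $1\to2\leftarrow3$. It is $4$-representation-finite \cite{HI}, so $B^{(m)}$ is a higher Auslander algebra for infinitely many $m$ \cite[Theorem 1.4]{CIM}, with $g\ge m$. Its stable module is $B_m$, of injective dimension $4$, and the second condition holds for $m\ge2$. However, $B$ has global dimension $4$ and a sincere indecomposable module, so it is not piecewise hereditary \cite{La}.
\end{rem}

\section{Sheaves of countable rank}
We recall some facts about weighted projective lines from \cite{GL}. For arbitrary fields and quasi-coherent sheaves, see \cite{CK} and \cite[\S2]{AK}.

Let $\ell_1,\dots,\ell_t\in K[u,v]$ be pairwise independent linear forms. The line $\X$ with weights $p_1,\dots,p_t$ at their zeros has coordinate ring
\[
S=K[u,v,x_1,\dots,x_t]/(x_i^{p_i}-\ell_i : 1\le i\le t).
\]
It is graded by the abelian group with generators $\vec c=\deg u=\deg v$ and $\vec x_i=\deg x_i$, subject to $p_i\vec x_i=\vec c$. Non-zero homogeneous elements of $S$ are not zero divisors. The category $\Qcoh\X$ is the quotient of the category of graded $S$-modules by the locally finite-dimensional modules. It is a hereditary, locally noetherian Grothendieck category, generated by the line bundles $\mcO(l)$. A sheaf $Y$ is represented by the graded module $\Gamma(Y)$ with components $\Gamma_l(Y)=\Hom(\mcO(-l),Y)$, and $\Gamma(\mcO)=S$. A sheaf is \emph{torsion} if it is a union of subsheaves of finite length. The \emph{vector bundles} are the coherent torsion-free sheaves.

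Let $\vec\omega=(t-2)\vec c-\sum_i\vec x_i$ and $\tau Y=Y(\vec\omega)$. Serre duality states that
\begin{equation}\label{e:serre}
D\Ext^1(E,Y)\cong\Hom(Y,\tau E)
\end{equation}
for $E$ coherent and $Y$ quasi-coherent. In particular $\Se=\tau[1]$. Let $\delta$ be the homomorphism from the grading group to $\mathbb Q$ with $\delta(\vec c)=1$, and put $\deg\mcO(l)=\delta(l)$. Then $\X$ is wild if and only if $\delta(\vec\omega)>0$.

The following lemma is modelled on Baer's work on countable mixed groups \cite{Ba}. For related splitting theorems over canonical algebras, see \cite{RR}.

\begin{lem}\label{l:countable}
A sheaf $X$ of countable rank is of the form $X'\oplus X''$, where $X''$ is torsion-free and $\Ext^1(E,X')=0$ for all vector bundles $E$.
\end{lem}

\begin{proof}
The class of sheaves with no non-zero map to a vector bundle is closed under quotients, sums and extensions. Let $X'$ be the largest subsheaf of $X$ in this class, and let $X''=X/X'$. By \eqref{e:serre}, $\Ext^1(E,X')=0$ for all vector bundles $E$. Every non-zero subsheaf of $X''$ has a non-zero map to a vector bundle. Thus $X''$ is torsion-free, and by induction on the rank, its subsheaves of finite rank are coherent.

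Write the generic fibre of $X''$ as the union of an increasing sequence of finite-dimensional subspaces. Intersecting with $X''$ gives subsheaves $0=X''_0\subseteq X''_1\subseteq\cdots$ with union $X''$, such that each $X''_{n+1}/X''_n$ is a vector bundle. Since $\Ext^1(X''_{n+1}/X''_n,X')=0$, a section of $X\to X''$ over $X''_n$ extends over $X''_{n+1}$. Hence $X\to X''$ splits.
\end{proof}

\section{Extensions over a discrete valuation ring}\label{s:dvr}
In this section $O=K[\varpi]_{(\varpi)}$ and $k=K(\varpi)$. Let $\kappa=|K|^{\aleph_0}$. This is the dimension of $K^\N$, by the Erd\H os--Kaplansky theorem.

We use Pr\"ufer's example of a reduced torsion module with an element of infinite height. Let $Z$ be the $O$-module with generators $z,e_1,e_2,\dots$ and relations $\varpi z=0$ and $\varpi^ne_n=z$. It has countable dimension over $K$. We have $z\ne0$ and $Z/Kz\cong\bigoplus_nO/\varpi^nO$, so $\bigcap_n\varpi^nZ=Kz$. Hence every endomorphism $\zeta$ of $Z$ multiplies $z$ by a scalar. We write $\bar\zeta$ for the induced endomorphism of the $k$-vector space $N=\Ext^1_O(k,Z)$.

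\begin{lem}\label{l:zeta}
If $\zeta(z)\neq0$, then $\bar\zeta\ne0$.
\end{lem}

\begin{proof}
Since $k=\bigcup_n\varpi^{-n}O$, the space $N$ is the cokernel of the endomorphism $(w_n)\mapsto(w_n-\varpi w_{n+1})$ of $Z^\N$. Suppose that $\bar\zeta=0$. For any sequence $(z_n)$ in $Z$ we can then write $\zeta(z_n)=w_n-\varpi w_{n+1}$, and so
\[
w_0-\sum_{n<r}\varpi^n\zeta(z_n)\in\varpi^rZ\quad\text{for all }r.
\]
Thus $\sum_n\varpi^n\zeta(z_n)$ converges in $Z/Kz$, whose $\varpi$-adic topology is Hausdorff.

Let $y_n$ be the image of $\varpi^n\zeta(e_{n+1})$ in $Z/Kz$. It is non-zero, since $\varpi^{n+1}\zeta(e_{n+1})=\zeta(z)\ne0$. Its height is therefore finite and at least $n$. Choose a subsequence $(y_{n_i})$ with strictly increasing heights. Then $(a_i)\mapsto\sum_ia_iy_{n_i}$ is an injective linear map $K^\N\to Z/Kz$. This is impossible, as $Z$ has countable dimension.
\end{proof}

We now exclude unwanted endomorphisms one at a time, by the kind of transfinite construction introduced by Corner \cite{Co}.

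\begin{pro}\label{p:rigid}
Let $M$ be a torsion-free $O$-module. Suppose that it has a submodule $M_0$ of rank $\kappa$ such that $M_0/\varpi M_0$ has countable dimension. Let $\mathfrak r$ be a set of at most $\kappa$ endomorphisms of $M$, none of which has a non-zero eigenvalue on the $k$-space $V=k\otimes_OM$. Then there is an exact sequence
\[
0\to Z\to U\to M\to0
\]
such that any endomorphism of $U$ which induces an element of $\mathfrak r$ on $M$ kills $z$.
\end{pro}

\begin{proof}
Let $V_0=k\otimes_OM_0$. We identify $\Ext^1_O(V,Z)$ with $\Hom_k(V,N)$, and likewise for $V_0$. Let $J$ be the kernel of the restriction map $\Hom_k(V_0,N)\to\Ext^1_O(M_0,Z)$. It is a quotient of $\Ext^1_O(V_0/M_0,Z)$. The divisible torsion module $V_0/M_0$ has socle of countable dimension, so it is countably presented. Hence $|J|\le|Z|^{\aleph_0}=\kappa$. Also $|\End_O(Z)|\le\kappa$.

It follows that there are at most $\kappa$ triples $(\zeta,\phi,h)\in\End_O(Z)\times\mathfrak r\times J$ with $\zeta(z)\ne0$. We construct $\xi\in\Hom_k(V,N)$ such that
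\begin{equation}\label{e:avoid}
(\bar\zeta\xi-\xi\phi)|_{V_0}\ne h
\end{equation}
for each of them. Index the triples by ordinals less than $\kappa$. At each step we enlarge the domain of $\xi$ by at most two dimensions, and at limit ordinals we take unions. Thus, on reaching $(\zeta,\phi,h)$, the map $\xi$ is defined on a subspace $V'$ of dimension less than $\kappa$.

By Lemma~\ref{l:zeta} we have $\bar\zeta\ne0$, so $N\neq0$. If $\bar\zeta$ is not a scalar, choose any $v\in V_0\setminus V'$. If $\bar\zeta$ is a scalar $c_0\in k$, then $c_0\ne0$, so $\phi-c_0$ is injective. In this case $V'+(\phi-c_0)^{-1}(V')$ has dimension less than $\kappa$, and we choose $v\in V_0$ outside it. There are now two possibilities.
\begin{itemize}
\item If $\phi(v)\notin V'+kv$, set $\xi(v)=0$ and choose $\xi(\phi(v))\ne-h(v)$.
\item If $\phi(v)=v'+cv$ with $v'\in V'$ and $c\in k$, then $\bar\zeta\neq c$ by the choice of $v$. Choose $\xi(v)$ with $(\bar\zeta-c)\xi(v)\ne h(v)+\xi(v')$.
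\end{itemize}
In both cases the two sides of \eqref{e:avoid} differ at $v$. Once all triples have been treated, extend $\xi$ to $V$ in any way.

Let $U$ be the extension given by the image $\xi_M$ of $\xi$ in $\Ext^1_O(M,Z)$. An endomorphism of $U$ preserves the torsion submodule $Z$. The induced endomorphisms $\zeta$ of $Z$ and $\phi$ of $M$ satisfy $\zeta_*\xi_M=\phi^*\xi_M$. Restricting to $M_0$ gives $(\bar\zeta\xi-\xi\phi)|_{V_0}\in J$. If $\phi\in\mathfrak r$, then \eqref{e:avoid} forces $\zeta(z)=0$.
\end{proof}

\section{A large sheaf on a wild weighted projective line}\label{s:large}
In this section $\X$ is wild. We shall use that there is a constant $b$ such that, for any line bundle $L$,
\begin{equation}\label{e:vanish}
\begin{aligned}
&\Gamma_l(L)=0 &&\text{if }\delta(l)+\deg L<0,\\
&\Gamma_l(L)\ne0\text{ and }\Ext^1(\mcO(-l),L)=0 &&\text{if }\delta(l)+\deg L>b.
\end{aligned}
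\end{equation}

Fix a line bundle $L_0$ and let $L_n=\tau^nL_0$. Since $\X$ is wild, the degrees of the $L_n$ increase strictly and tend to infinity. By \eqref{e:serre}, $\Ext^1(L_{n-1},L_n)\ne0$. Starting with $Y_0=0$ and $Y_1=L_0$, choose exact sequences
\[
0\to L_n\to Y_{n+1}\to Y_n\to0\qquad(n\ge1)
\]
whose restriction to $L_{n-1}\subseteq Y_n$ does not split. This is possible because $\Ext^1(Y_n,L_n)\to\Ext^1(L_{n-1},L_n)$ is onto.

Let $\hY=\varprojlim Y_n$, formed in $\Qcoh\X$, and let $\hY^n$ be the kernel of $\hY\to Y_n$. The sheaf $\hY$ is torsion-free, and $\Gamma_l(\hY)=\varprojlim\Gamma_l(Y_n)$. Lifting sections one step at a time shows that
\begin{equation}\label{e:lift}
\Gamma_l(\hY)\to\Gamma_l(Y_n)\text{ is onto if }\delta(l)+\deg L_n>b.
\end{equation}
In particular $\hY\to Y_n$ is an epimorphism, and $\hY^n/\hY^{n+1}\cong L_n$.

\begin{lem}\label{l:end}
Each $\phi\in\End(\hY)$ preserves the subsheaves $\hY^n$, and acts on all the factors $L_n$ by the same scalar $\mu(\phi)\in K$. Moreover $|\End(\hY)|\le\kappa$.
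\end{lem}

\begin{proof}
We first show that any map $f\colon\hY^n\to L_j$ with $j<n$ is zero. Choose $l$ with $\Gamma_l(L_j)=0$, and then $m\ge n$ with $\delta(l-\vec c)+\deg L_m>b$. For $l'=l+r\vec c$ with $r\ge0$, consider the Koszul sequence
\[
0\to\mcO(-l'-\vec c)\to\mcO(-l')^2\to\mcO(-l'+\vec c)\to0.
\]
Together with \eqref{e:vanish}, it shows that $(u,v)\colon\Gamma_{l'}(Y)^2\to\Gamma_{l'+\vec c}(Y)$ is onto for each of the bundles $Y=\ker(Y_i\to Y_m)$ with $i\ge m$. Inverse limits of finite-dimensional spaces are exact, so the same holds for $Y=\hY^m$. Since $f$ kills $\Gamma_l(\hY^m)$, it kills $\Gamma_{l+r\vec c}(\hY^m)$ for all $r\ge0$.

Let $g\colon L\to\hY^m$ be a map from a line bundle. For large $r$ there is a non-zero map $s\colon\mcO(-l-r\vec c)\to L$, and then $fgs=0$. A composite of non-zero maps between line bundles is non-zero, so $fg=0$. Since the line bundles generate, $f$ vanishes on $\hY^m$. The quotient $\hY^n/\hY^m$ is filtered by line bundles of degree greater than $\deg L_j$, so $f=0$.

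It follows that $\Hom(\hY^n,Y_n)=0$, so $\phi$ preserves $\hY^n$. It acts on each $L_n$ by a scalar. The scalars for $L_{n-1}$ and $L_n$ agree, since the extension $\hY^{n-1}/\hY^{n+1}$ does not split. Finally $\End(\hY)$ embeds in $\prod_n\End(Y_n)$.
\end{proof}

Next we localize at the first weighted point. Put $\ell=\ell_1$, choose a linear form $\ell'$ independent of $\ell$, and let $\varpi=\ell/\ell'$. Let $S'$ be obtained from $S$ by inverting the homogeneous elements not divisible by $x_1$. Its degree zero part is the ring $O$ of section~\ref{s:dvr}, and each component $S'_l$ is a free $O$-module of rank one. Define
\[
Y^\flat=(S'\otimes_S\Gamma(Y))_0 .
\]
This is an exact functor $\Qcoh\X\to\Mod O$. It has an exact right adjoint $\rho$, which sends an $O$-module $U$ to the sheaf given by the graded module $\bigoplus_l\Hom_O(S'_{-l},U)$. We have $(\rho U)^\flat=U$, and $\rho$ takes torsion modules to torsion sheaves. If $Y$ is torsion-free, then so is $Y^\flat$. In that case $\Gamma_0(Y)\subseteq Y^\flat$, and $k\otimes_OY^\flat$ consists of the fractions $g/s$ with $g\in\Gamma_l(Y)$ and $0\ne s\in S_l$.

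\begin{lem}\label{l:hyp}
Let $M=\hY^\flat$ and $\mathfrak r=\{\phi^\flat:\phi\in\End(\hY),\ \mu(\phi)=0\}$. These satisfy the hypotheses of Proposition~\ref{p:rigid}.
\end{lem}

\begin{proof}
Let $V=k\otimes_OM$ and $V^n=k\otimes_O(\hY^n)^\flat$. A non-zero section of $\hY$ has non-zero image in some $Y_n$, which is torsion-free, so $\bigcap_nV^n=0$. By Lemma~\ref{l:end}, the elements of $\mathfrak r$ map $V^n$ into $V^{n+1}$. An eigenvector with non-zero eigenvalue would therefore lie in every $V^n$, so there is none. The same lemma gives $|\mathfrak r|\le\kappa$.

It remains to find $M_0$. Choose $m_0<m_1<\cdots$ with $\deg L_{m_n}>b+n$. By \eqref{e:vanish} and \eqref{e:lift}, there is $g_n\in\Gamma_{-n\vec c}(\hY)$ whose image is zero in $Y_{m_n}$ and non-zero in $Y_{m_n+1}$. For $a\in K^\N$, the sum
\[
f_a=\sum_na_n\ell^ng_n
\]
is finite in each $\Gamma_0(Y_i)$, so it defines an element of $\Gamma_0(\hY)\subseteq M$. Let $V_0$ be the $k$-span of all the $f_a$, let $V_1\subseteq V_0$ be the $k$-span of the $\ell^ng_n$, and put $M_i=M\cap V_i$.

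The map $k\otimes_KK^\N\to V_0$ given by $a\mapsto f_a$ is injective. Indeed, a non-zero element of $k\otimes_KK^\N$ gives a non-zero sequence $(c_n)$ in $k$. If $c_n$ is its first non-zero term, then its image in $V/V^{m_n+1}$ is $c_n\ell^ng_n\ne0$. Thus $M_0$ has rank $\kappa$.

For each $r$ we have
\[
f_a=\sum_{n<r}a_n\ell^ng_n+\varpi^r\sum_{n\ge r}a_n(\ell')^r\ell^{n-r}g_n,
\]
where the last sum lies in $\Gamma_0(\hY)$. Hence $\varpi^{-r}f_a\in V_1+M_0$ for all $a$ and $r$, so $M_0/M_1\cong V_0/V_1$ is divisible. It follows that $M_0/\varpi M_0$ is a quotient of $M_1/\varpi M_1$. The dimension of this space is at most the rank of $M_1$, which is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sheaf}]
Renumber the weighted points so that the first is in the support of $R$. After twisting $E$ and $R$ by the same degree, we may assume that the finitely generated $O$-module $R^\flat$ is non-zero. Choose a line bundle $L_0$ with a non-zero map to $\tau E$, so that $\Ext^1(E,L_0)\ne0$, and construct $\hY$ from it.

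Let $0\to Z\to U\to M\to0$ be given by Lemma~\ref{l:hyp} and Proposition~\ref{p:rigid}. Apply $\rho$ and pull back along the unit $\hY\to\rho M$. This gives an exact sequence of sheaves
\[
0\to\rho Z\to X\to\hY\to0,
\]
which $(-)^\flat$ sends back to the original sequence.

A surjection $R^\flat\to Kz\subseteq Z$ gives by adjunction a non-zero map $\iota\colon R\to\rho Z\subseteq X$. Let $\pi$ be the epimorphism $X\to\hY\to L_0$. Since $\Qcoh\X$ is hereditary, $\pi$ induces a surjection $\Ext^1(E,X)\to\Ext^1(E,L_0)$. Composing with a non-zero linear form, we obtain a non-zero linear form $\sigma$ on $\Ext^1(E,X)$.

Let $\psi\in\End(X)$. It preserves the torsion subsheaf $\rho Z$, so it induces an endomorphism $\phi$ of $\hY$. Put $\mu=\mu(\phi)$. Then $\pi\psi=\mu\pi$, so $\sigma(\psi_*\eta)=\mu\sigma(\eta)$ for all $\eta\in\Ext^1(E,X)$. On the other hand, $(\psi-\mu)^\flat$ induces an element of $\mathfrak r$ on $M$, so it kills $z$. By adjunction $\psi\iota=\mu\iota$. Thus $\eta\mapsto\sigma(\eta)\iota$ is a non-zero $\End(X)$-linear map $\Ext^1(E,X)\to\Hom(R,X)$.
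\end{proof}

\section{Duplicated algebras from tilting sheaves}\label{s:dup}
Let $T$ be a coherent tilting sheaf on a weighted projective line $\X$ over any field, and let $B=\End(T)^{op}$. We have
\[
\Hom_B(DB,B)\cong\Hom(\tau T[1],T)=0,
\]
and applying $D$ gives the same vanishing for $B^{op}$. Thus Proposition~\ref{p:linked} is available for both algebras with $m=1$.

Right $B^{(1)}$-modules are left $(B^{op})^{(1)}$-modules. To study them we apply the duality $(-)^\vee=\mathbf R\mathcal{H}om(-,\mcO)$ of $\mcD^b(\coh\X)$. It gives a tilting complex $T^\vee$ with $\End(T^\vee)^{op}\cong B^{op}$, and
\begin{equation}\label{e:dual}
T^\vee=E\oplus R[-1],\qquad T^\vee_1=\Se T^\vee[1]=\tau E[2]\oplus\tau R[1].
\end{equation}
Here $E$ is a non-zero vector bundle and $R$ has finite length. We have $R=0$ if and only if $T$ is a vector bundle. Since $R$ has no self-extensions, it is supported at weighted points. For any sheaf $X$,
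\begin{equation}\label{e:middle}
\Hom(T^\vee,X[1])=\Ext^1(E,X),\qquad\Hom(T^\vee_1,X[1])=\Hom(\tau R,X).
\end{equation}

\begin{pro}\label{p:dup}
With this notation, the following hold.
\begin{itemize}
\item[(i)] $B^{(1)}$ is left QF-1.
\item[(ii)] Every countably generated faithful right $B^{(1)}$-module is balanced.
\item[(iii)] If $\X$ is wild and $T$ is not a vector bundle, then $B^{(1)}$ is not right QF-1.
\end{itemize}
\end{pro}

\begin{proof}
Since $T_1=\tau T[2]$, part (i) follows from Proposition~\ref{p:linked}(iii). For the other parts, let $\Phi$ be the equivalence of section~\ref{s:repl} for $B^{op}$ and $T^\vee$.

(ii) Let $M$ be such a module, and write $\Phi(M)=\bigoplus_nX_n[n]$. Each $\mcO(-l)[1]$ is isomorphic to $\Phi(N)$ for a finite-dimensional module $N$. Then $\Gamma_l(X_1)$ embeds in $\sHom(N,M)$, which has countable dimension. Hence $X_1$ has countable rank. Write $X_1=X'\oplus X''$ as in Lemma~\ref{l:countable}, and put
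\[
C'=X'[1]\oplus\bigoplus_{n\ge2}X_n[n],\qquad C''=X''[1]\oplus\bigoplus_{n\le0}X_n[n].
\]
By \eqref{e:hered}, \eqref{e:dual} and \eqref{e:middle}, we have $\Hom(T^\vee,C')=0$ and $\Hom(T^\vee_1,C'')=0$. So $M$ is balanced by Proposition~\ref{p:linked}.

(iii) Apply Theorem~\ref{t:sheaf} to $E$ and $\tau R$. By \eqref{e:middle}, it gives a sheaf $X$ such that $X[1]$ is linked. Choose a graded module $M$ for the trivial extension of $B^{op}$ with $\Phi(M)\cong X[1]$. After splitting off a maximal injective submodule, we may assume that $M$ has no non-zero projective summand. We claim that $M$ is concentrated in degrees $0$ and $1$.

Let $N$ be a simple module in degree $0$. Then $\Phi(N)$ is indecomposable, so it is $Y[a]$ for a coherent sheaf $Y$. Since $\Hom(T^\vee,Y[a])\cong H_0(N)\ne0$, we have $a\in\{-1,0,1\}$. By \eqref{e:nu}, $\Phi(\nu^jN)\cong\tau^jY[a+2j]$. Now \eqref{e:hered} gives
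\[
\sHom(\nu^jN,M)=0\quad(j\le-1),\qquad\sHom(M,\nu^jN)=0\quad(j\ge2).
\]
The inclusion of a simple submodule of $M$ is non-zero in the stable category, since otherwise its injective envelope would embed in $M$. Dually, so is the projection onto a simple quotient. Hence the socle of $M$ lies in degrees $\ge0$, and its top lies in degrees $\le1$. The first statement shows that the submodule $\bigoplus_{j<0}M_j$ is zero. The second shows that $M$ is generated in degrees $\le1$, so $M_j=0$ for $j\ge2$. This proves the claim.

Thus $W\oplus M$ is a faithful left $(B^{op})^{(1)}$-module with $\Phi(W\oplus M)\cong X[1]$. By Proposition~\ref{p:linked}(i), it is not balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tilt}]
By Proposition~\ref{p:dup}, it remains to show that $B^{(1)}$ is right QF-1 if $T$ is a vector bundle or $\X$ is not wild. In the first case $T^\vee$ is again a tilting sheaf, and we apply Proposition~\ref{p:dup}(i) to it.

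Suppose that $\delta(\vec\omega)\le0$. Choose a rational number $q$ greater than the slopes of the indecomposable summands of $E$. Let $\mcH_q$ be the additive subcategory of $\mcD^b(\coh\X)$ generated by the indecomposable sheaves of slope at most $q$, and by the objects $Y[-1]$ with $Y$ indecomposable of slope in $(q,\infty]$. There is a triangle equivalence $\mcD^b(\coh\X)\to\mcD^b(\mcH)$ taking $\mcH_q$ to $\mcH$. Here $\mcH=\coh\X$ if $\delta(\vec\omega)=0$, by \cite{LM}, and $\mcH=\modu H$ for a tame hereditary algebra $H$ if $\delta(\vec\omega)<0$, by \cite{GL,LR}.

Since $\tau$ does not increase slopes, both $T^\vee$ and $\tau T^\vee$ lie in $\mcH_q$. Thus $T^\vee$ corresponds to a tilting complex in $\mcH$, and $T^\vee_1=\tau T^\vee[2]$ to an object of $\mcH[2]$. By Proposition~\ref{p:linked}(iii), $(B^{op})^{(1)}$ is left QF-1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
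Take the weights $(3,3,4)$ and the linear forms $u$, $v$ and $u-v$. These are pairwise independent over any field, and $\delta(\vec\omega)=1/12$, so $\X$ is wild. Let $T$ be the direct sum of $\mcO$, $\mcO(\vec c)$ and the cokernels of the maps
\[
x_i^r\colon\mcO(\vec c-r\vec x_i)\to\mcO(\vec c)\qquad(1\le i\le3,\ 1\le r<p_i).
\]
This is the standard tilting sheaf whose endomorphism algebra is a squid, see \cite{CK}. Here $\End(T)$ is the algebra \eqref{e:squid}, which has dimension $30$. Let $B=\End(T)^{op}$. Then $A=B^{(1)}$ is a QF-3 algebra of dimension $90$. Since $T$ is not a vector bundle, Proposition~\ref{p:dup} gives (i), (ii) and (iii).
\end{proof}

\end{document}
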